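# Mismatched Gaussian Process Regression at Exponential Sample Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For binary inputs in $d$ dimensions, the learning curve of a mismatched Gaussian process 'student' is known when the number of examples $n$ is polynomial in $d$. I obtain it for exponential $n$, including $n>2^d$, where the standard formula fails. The result is a self-consistent expression that accounts for repeated inputs. Outside three windows of learning stages, and for Poisson-distributed sample size, it gives the test error to relative accuracy $e^{-\sqrt d}$. This holds for any teacher, any student noise level including zero, and a class of students containing the usual RBF and Ornstein-Uhlenbeck models. It follows that the learning curve of an RBF student who assumes little enough noise has at least $d-O(d^{0.9})$ over-fitting maxima. About half of these lie beyond $n=2^d$, where the standard formula predicts monotonic decay.

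## 1 Introduction

Gaussian process (GP) regression is one of the few learning methods whose average generalization error $\epsilon$ can be predicted in detail as a function of the number of examples $n$. When the 'student' model differs from the 'teacher' generating the data, the basic prediction for this learning curve is due to Sollich [1]. For binary inputs of high dimension $d$, he found that learning proceeds in stages $L=1,2,\dots$ at $n$ of order $d^L$ (see also [2]). A student who assumes too little noise can pass through arbitrarily many over-fitting maxima on the way.

His formula has been rederived by other routes [3] and proved for concentrated features [4]. For dot-product covariance functions it has been proved at each fixed stage [5], with explicit error bounds in [6]; anisotropic inputs are studied in [7]. To my knowledge, these results for dot-product covariances all keep $L$ fixed as $d\to\infty$. But the hypercube has $d$ stages, and almost all of them need exponentially many examples. This leaves open whether the formula describes a typical stage, and how many maxima there are.

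Here I treat all but $O(d^{0.9})$ of the stages. Theorem 1 gives the learning curve, which requires a correction to the formula of [1]. Theorem 2 finds one maximum per stage. The later maxima occur when the number of inputs *not yet seen* equals the number of eigenfunctions *not yet learned*.

The setting is as follows. Inputs are drawn independently and uniformly from $\{-1,1\}^d$, which has $N=2^d$ points. For $\rho\subseteq\{1,\dots,d\}$ let $\phi_\rho(x)=\prod_{i\in\rho}x_i$; there are $N_s=\binom ds$ such functions of degree $|\rho|=s$. The student assumes a noise variance $\sigma^2\ge0$ and a covariance function
$$C(x,x')=\sum_\rho\Lambda_{|\rho|}\phi_\rho(x)\phi_\rho(x'),\qquad d^{-K}\le\Lambda_{s+1}/\Lambda_s\le1, \tag{1}$$
where $K\ge1$ is a fixed constant. She predicts with the posterior mean $\hat\theta$, defined as a limit if $\sigma^2=0$.

The teacher $\theta_*=\sum_\rho\theta_\rho\phi_\rho$ is any fixed or random function, independent of the inputs, and I write $\Lambda^*_\rho=\mathbb E\theta_\rho^2$. Each training output is corrupted by independent noise of mean zero and variance $\sigma_*^2$. The learning curve is $\epsilon(n)=\mathbb E[\hat\theta(x)-\theta_*(x)]^2$, averaged over teacher, data and test input. Its average over a Poisson number of examples with mean $n$ is denoted $\bar\epsilon(n)$.

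In this notation the prediction of [1] reads
$$\epsilon\approx\frac{\sum_\rho\Lambda^*_\rho(1-\ell_\rho)^2+\sigma_*^2\gamma_0}{1-\gamma_0},\qquad \ell_\rho=\frac{\Lambda_{|\rho|}}{\Lambda_{|\rho|}+\kappa},\qquad\gamma_0=\frac1n\sum_\rho\ell_\rho^2, \tag{2}$$
with $\kappa$ determined by $\sum_\rho\ell_\rho+\sigma^2/\kappa=n$.

## 2 Calculating the learning curves

I first express $\bar\epsilon$ through a random matrix and set up a self-consistent equation for it. I then bound the fluctuations that this equation neglects. A differentiation with respect to an auxiliary parameter, as in [1], gives the final result.

**Exact representation.** With Poisson sample size, the numbers $m_x$ of examples at the $N$ inputs are independent Poisson variables of mean $\nu=n/N$. Regard $C$ as an $N\times N$ matrix and let $A=C^{-1}$, which has eigenvalues $a_s=1/(N\Lambda_s)$. With $u_x=m_x/\sigma^2$ and $U=\mathrm{diag}(u_x)$, the posterior covariance and mean are
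$$\mathcal G=(A+U)^{-1},\qquad\hat\theta=\mathcal GU\bar y,$$
where $\bar y_x$ is the average output at $x$. For $\sigma^2=0$ one has $u_x\in\{0,\infty\}$, and all formulas are read as limits. The lemmas below use only that the $u_x$ are independent copies of some $u\in[0,\infty]$.

For a matrix $H$, write $\langle H\rangle=N^{-1}\mathrm{tr}H$ and $H_\rho=N^{-1}\phi_\rho^{\rm T}H\phi_\rho$. For numbers indexed by $\rho$, $\langle\cdot\rangle$ is the average over $\rho$. Let $\mathcal G^x$ be $\mathcal G$ with $u_x$ set to zero, and $\mathcal G^{xy}$ the same with both $u_x$ and $u_y$ set to zero. The quantities
$$h_x=1/\mathcal G^x_{xx},\qquad b_x=h_x\mathcal G^xe_x$$
are independent of $u_x$, and the Woodbury formula gives
$$\mathcal Ge_x=b_x/(u_x+h_x). \tag{3}$$
Now $\hat\theta-\theta_*=-\mathcal GA\theta_*+\mathcal GU(\bar y-\theta_*)$. By translation invariance, $\mathbb E\mathcal G^2$ is diagonal in the basis $\phi_\rho$. Hence
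$$\bar\epsilon=\sum_\rho\Lambda^*_\rho a_{|\rho|}^2\,\mathbb E(\mathcal G^2)_\rho+\sigma_*^2V,\qquad V=\mathbb E\Big[\frac1{m_x}\Big(\frac{u_x}{u_x+h_x}\Big)^2\|b_x\|^2\Big], \tag{4}$$
where terms with $m_x=0$ count as zero.

**The self-consistent equation.** The idea is to replace every $h_x$ by one number $h$. For a trial value $h>0$ define
$$q=\frac u{u+h},\quad p=\mathbb Eq,\quad w=\frac{hp}{1-p},\quad G=(A+w)^{-1},\quad\ell_\rho=wG_\rho,$$
$$\mu=hp=w(1-p),\qquad X=\frac{\langle\ell^2\rangle}{\langle\ell\rangle^2}-1,\qquad Y=\frac{\mathrm{Var}\,q}{(1-p)^2}.$$
Note that $\mathbb E(u+h)^{-1}=1/(w+h)$ and $\mathbb E(u+h)^{-2}=(1+Y)/(w+h)^2$. We fix $h$ by requiring
$$\langle\ell\rangle=p. \tag{5}$$

This equation is not new. It is the coherent potential approximation of solid state physics [8], and a translation-invariant version of the approximate equations of Malzahn and Opper for bootstrapped GPs [9]. Equations of the same type are known to be exact for Fourier matrices in which the frequencies are also randomized [10]. The task here is to prove it for a given, deterministic $C$.

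To see that (5) has a unique solution, put
$$\vartheta_A=1-\frac{\langle\ell(1-\ell)\rangle}{\langle\ell\rangle\langle1-\ell\rangle},\qquad\vartheta_U=1-\frac{\mathbb Eq(1-q)}{p(1-p)},\qquad\Phi=\mathrm{logit}\langle\ell\rangle-\mathrm{logit}\,p .$$
Both $\vartheta$'s lie in $[0,1]$. Differentiation gives
$$\frac{d\ln w}{d\ln h}=\vartheta_U,\qquad\frac{d\Phi}{d\ln h}=1-\vartheta_A\vartheta_U\ge1-\vartheta_A\ge\frac{a_0}{a_d}, \tag{6}$$
so $\Phi$ has exactly one zero. At this solution set
$$g=\langle G\rangle=\frac1{w+h},\qquad\gamma=XY=\vartheta_A\vartheta_U,\qquad P=N\min(p,1-p).$$
Thus $P$ is the effective number of learned or of unlearned eigenfunctions, whichever is smaller.

The error made by replacing $h_x$ with $h$ obeys an exact inequality.

**Lemma 1.** *For any trial $h$, let $r=h_x/h$ and $\Delta(h)^2=\mathbb E[(1-r)^2\max(r^2,r^{-4})]$. Then*
$$|\mathbb E\mathcal G_\rho-G_\rho|\le\Delta(h)\,\mu\,G_\rho\sqrt{(1+Y)\,\mathbb E(\mathcal G^2)_\rho}.$$

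*Proof.* Let $\beta=\phi_\rho(x)b_x^{\rm T}\phi_\rho$, which is independent of $u_x$. From $(A+w)\mathcal G=I-(U-w)\mathcal G$ and (3),
$$1-\frac{\mathbb E\mathcal G_\rho}{G_\rho}=\mathbb E[T\beta],\qquad\mathbb E(\mathcal G^2)_\rho=\mathbb E[\zeta\beta^2],$$
where $T=\mathbb E_u\frac{u-w}{u+h_x}$ and $\zeta=\mathbb E_u(u+h_x)^{-2}$. We have
$$\frac{u-w}{u+h}=\frac{q-p}{1-p},\qquad\frac{u+h}{u+h_x}=\psi(q):=\frac1{q+(1-q)r}.$$
So $T=\mathrm{Cov}(q,\psi(q))/(1-p)$. Bounding $\psi'$ gives $|T|\le Y(1-p)|1-r|\max(1,r^{-2})$. Also $\zeta\ge(1+Y)(1-p)^2h^{-2}\min(1,r^{-2})$. Therefore $\mathbb E[T^2/\zeta]\le\Delta^2h^2Y^2/(1+Y)$. Since $Y\le p/(1-p)$, we have $hY\le\mu(1+Y)$, and the Cauchy-Schwarz inequality finishes the proof. ∎

**Range and conventions.** From now on $d$ is large and
$$e^{d^{0.9}}\le P\le Ne^{-d^{0.8}}. \tag{7}$$
In Lemmas 2-4 both bounds may be relaxed by a factor of 2. Constants, including the positive constants $c$, depend only on $K$.

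I write $\alpha\lesssim\alpha'$ for $\alpha\le e^{O(d^{0.45})}\alpha'$, also for matrices in the positive semidefinite order. The symbol $\asymp$ means that this holds in both directions. An event holds *almost always* if it fails with probability at most $e^{-cd^{1.05}}$.

Rescale $A$ and $U$ together so that $a_0=1$. Then $\|\mathcal G\|\le1$ and $1\le h_x\le a_d\le d^{Kd}$ for every data set. By (5) and (7), $w$, $h$, $\mu$ and $g$ all lie between $e^{\pm O(d\ln d)}$. Exceptional events therefore contribute at most $e^{-cd^{1.05}}$ to each expectation below. This is negligible against every bound claimed, and I omit these terms.

**Duality.** The matrix
$$\mathcal G^\vee=(C+U^{-1})^{-1}=U-U\mathcal GU$$
is of the same form as $\mathcal G$, with $C$ in place of $A$ and $1/u$ in place of $u$. Conjugation by $\mathrm{diag}(\phi_{\{1,\dots,d\}})$ exchanges the degrees $s$ and $d-s$, after which the dual model again satisfies (1). By (3), $\mathcal G^\vee_{xx}=1/(u_x^{-1}+h_x^{-1})$. Duality thus acts as
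$$(h_x,h,w,p,\ell)\mapsto(1/h_x,1/h,1/w,1-p,1-\ell). \tag{8}$$
It exchanges seen with unseen inputs, and learned with unlearned eigenfunctions. This reduces the case $p>1/2$ to the case $p<1/2$.

**Deterministic estimates.** Call two inputs *near* if their Hamming distance $k$ satisfies $\min(k,d-k)\le d^{0.7}$, and *far* otherwise. Each input has $D\le e^{d^{0.75}}$ near points. Set
$$J=\lceil d^{0.4}\rceil,\qquad M=\lceil d^{1/4}\rceil,\qquad f=(d+1)e^{-d^{0.58}}.$$

**Lemma 2.** *Let $p<1/2$. Then:*

*(a) $1-\gamma\ge1-\vartheta_A\ge d^{-K-1}/4$.*

*(b) For $w'=d^{-KJ}w$, one has $\langle w'(A+w')^{-1}\rangle\le p/d^2$.*

*(c) $\delta:=p\sum_y(G_{xy}/g)^4\le e^{-d^{0.57}}$.*

*(d) There is a positive semidefinite $Q$ with unit diagonal such that $Q\lesssim hC$ and $p\|Q\|\le e^{-cd^{0.3}}$. It satisfies $|Q_{xy}|\le f$ for far pairs, and its principal submatrices of size at most $M$ are $\succeq d^{-M}I$.*

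*Proof.* Here $\sum_sN_s\ell_s=P$, and $\ell_s$ is non-increasing. Let $s_0$ be the largest $s\le d/2$ with $N_s\le P$. By (7), $d^{0.89}\le s_0\le d/2-cd^{0.9}$. Hence $N_{s+1}/N_s\ge1+cd^{-0.1}$ for $s\le s_0+3J$, and
$$N_{s+J}\ge e^{cd^{0.3}}N_s\qquad(s\le s_0+2J). \tag{9}$$

Let $Q_s(x,y)=N_s^{-1}\sum_{|\rho|=s}\phi_\rho(x)\phi_\rho(y)$. This matrix is positive semidefinite, with unit diagonal and norm $N/N_s$. At Hamming distance $k$, $N_sQ_s$ is the coefficient of $z^s$ in $(1-z)^k(1+z)^{d-k}$. Put $t=s/d$, apply Cauchy's estimate on the circle $|z|=t/(1-t)$, and use $t^{-s}(1-t)^{s-d}\le(d+1)N_s$. This gives $|Q_s|\le(d+1)[1-2t(1-t)]^{\min(k,d-k)}$, so
$$|Q_s(x,y)|\le f\quad\text{for far pairs, if }d^{0.88}\le s\le d-d^{0.88}. \tag{10}$$

(a) Degrees with $\ell_s\le1/2$ have $\ell_s\le2\ell_s(1-\ell_s)$. If there are other degrees, let $s_1$ be the largest. All $s\le s_1$ have $N_s\le2P$, so $s_1<d/2$. Also $w\le a_{s_1+1}$, so $1-\ell_{s_1}\ge d^{-K}/2$. Hence
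$$\sum_{s\le s_1}N_s\ell_s\le dN_{s_1}\le4d^{K+1}N_{s_1}\ell_{s_1}(1-\ell_{s_1}).$$
Together these give $p\le4d^{K+1}\langle\ell(1-\ell)\rangle$.

(b) Let $\ell'_s=w'/(a_s+w')$. For $s\le s_0+J$, (1) gives $\ell'_s\le\ell_{s+J}$, so by (9) these degrees contribute at most $e^{-cd^{0.3}}P$ to $\sum N_s\ell_s'$. For larger $s$ we have $\ell_s\le P/N_{s_0+J+1}\le1/2$, and so $\ell'_s\le2d^{-KJ}\ell_s$.

(c) We have $G/g=\sum_s(N_s\ell_s/P)Q_s$. The degrees not covered by (10) have total weight at most $e^{-d^{0.89}}$, so $|G_{xy}/g|\le2f$ for far pairs. Moreover $|G_{xy}|\le g$ and $p\sum_y(G_{xy}/g)^2=\langle\ell^2\rangle/p\le1$. Therefore $\delta\le pD+4f^2$.

(d) Choose $s_*\le d/2$ maximizing $N_s\ell_s$. Then $N_{s_*}\ell_{s_*}\ge P/(d+1)$. This implies $s_*\ge s_0-J$ by (9), and $N_{s_*}\Lambda_{s_*}\ge g/(d+1)$.

Let $\Theta_{xy}$ be the fraction of $M$-element sets of coordinates on which $x$ and $y$ agree. Take $Q$ to be the entrywise product of $Q_{s_*+3J}$ and $\Theta$. The bound for far pairs follows from (10).

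Since $\Theta$ is a convex combination of $Q_0,\dots,Q_M$, the matrix $Q$ is a convex combination of the $Q_s$ with $|s-s_*-3J|\le M$. These degrees lie between $s_0+J+1$ and $d/2+4J$, so they have $N_s\ge e^{cd^{0.3}}P$. This bounds $\|Q\|$. By (1) they also have $N_s\Lambda_s\ge d^{-4J(K+1)}N_{s_*}\Lambda_{s_*}\gtrsim1/h$. As $C=\sum_sN_s\Lambda_sQ_s$, we get $Q\lesssim hC$.

Finally, any $M$ distinct inputs can be told apart using $M$ coordinates. The corresponding submatrix of $\Theta$ is therefore $\succeq\binom dM^{-1}I$. By the Schur product theorem, so is that of $Q$. ∎

**Bounds on the random matrices.** I use the matrix Chernoff inequality [11, Theorem 1.1] in the following form. Let $H$ be a sum of independent positive semidefinite matrices of size at most $N$, each of norm at most $R$. Then
$$\Pr\big(\|H\|>6\|\mathbb EH\|+d^2R\big)\le N2^{-d^2},\qquad\Pr\big(\lambda_{\min}(H)\le\tfrac12\big)\le Ne^{-1/(8R)}\ \text{ if }\mathbb EH=I. \tag{11}$$

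**Lemma 3.** *Let $p<1/2$. Almost always, for all $x$ and $y$:*

*(a) $\mathcal G\preceq\mathcal G^x\preceq\mathcal G^{xy}\lesssim G$.*

*(b) $\|\mathcal G^\vee\|\lesssim h$, and this remains true when $u_x$ is replaced by $\infty$.*

*Proof.* Let $Z=\mathrm{diag}(\min(u_y/h,1))$. The mean $\bar z$ of its diagonal entries lies in $[p,2p]$.

(a) Take $w'$ from Lemma 2(b) and put $G'=(A+w')^{-1}$. Since $w'\le hp$, we have $U\succeq w'Z/\bar z$. The matrix $G'^{1/2}(A+w'Z/\bar z)G'^{1/2}$ has mean $I$. Each input contributes to it a term of norm at most $d^{-2}$, by Lemma 2(b). The deterministic part can be split into $d^2$ terms of this size. By (11) the matrix is almost always $\succeq I/2$, and it stays $\succeq I/4$ when any two inputs are removed. Hence $\mathcal G^{xy}\preceq4G'\preceq4d^{KJ}G$.

(b) We have $\Pr(u>h)\le2p$. So we can choose a random set $S\supseteq\{y:u_y>h\}$ that contains each input independently with probability $2p$. I claim that almost always
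$$Q_{SS}\succeq\tfrac12d^{-M}I. \tag{12}$$

Split $S$ into clusters, the connected components of the relation 'near'. The hypercube has at most $N(eD)^M$ connected sets of size $M$. A cluster of size $M$ or more therefore occurs with probability at most $N(2epD)^M\le e^{-cd^{1.05}}$. Otherwise, by Lemma 2(d), each cluster's block of $Q_{SS}$ is $\succeq d^{-M}I$.

Let $F$ be $Q$ with the entries for near pairs set to zero. The part of $Q_{SS}$ between different clusters is $F_{SS}$ minus its diagonal blocks, so its norm is at most $2\|F_{SS}\|$. The entries of $F$ are at most $f$ in size, its rows have squared norm at most $\|Q\|$, and $\|F\|\le\|Q\|+D$.

To bound $F_{SS}$ I sample first rows and then columns, as in [12]. Write $F=\sum_{i=1}^d(F_i+F_i^{\rm T})$, where $F_i$ keeps the entries $(x,y)$ for which $i$ is the first differing coordinate and $x_i=1$. Each $F_i$ is a direct sum of submatrices of $F$, so it obeys the same three bounds. Its nonzero rows and columns belong to disjoint sets of inputs and are therefore sampled independently.

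After the rows are sampled, (11) bounds the squared norm of the matrix by $12p\|F\|^2+d^2\|Q\|$. It also bounds the squared norm of every column by $12p\|Q\|+d^2f^2$. Applying (11) to the sampling of the columns then gives, almost always,
$$\|(F_i)_{SS}\|^2\le12p\,(12p\|F\|^2+d^2\|Q\|)+d^2(12p\|Q\|+d^2f^2)\le e^{-cd^{0.3}}.$$
Thus $\|F_{SS}\|\ll d^{-M}$, which proves (12).

The set $S'=S\cup\{x\}$ is distributed as $S$ conditioned on $x\in S$, an event of probability at least $1/N$. So (12) holds almost always for $S'$ too. By (11) we also have $\|Q^{1/2}ZQ^{1/2}\|\le4d^2$ almost always.

Now split a vector $j$ as $j'+j''$, with $j'$ supported on $S'$ and $j''$ outside it. Put $t^2=h\sum_{y\notin S'}j_y^2/u_y$. Then $\|j''\|\le t$ and $\|Q^{1/2}j''\|\le2dt$, so
$$(d^{-M}/2)^{1/2}\|j'\|\le\|Q^{1/2}j'\|\le\|Q^{1/2}j\|+2dt.$$
Hence $\|j\|^2\lesssim j^{\rm T}Qj+t^2\lesssim h\,j^{\rm T}(C+U^{-1})j$, whatever the value of $u_x$. ∎

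**Concentration.** Let $\eta=e^{-d^{0.56}}$.

**Lemma 4.** *For both $p<1/2$ and $p>1/2$, almost always $h_x\asymp h$ and $\|\mathcal G^x\|\lesssim1/\mu$. Moreover $\Delta(h)\le\eta$.*

*Proof.* Let $p<1/2$. Lemma 3(a) gives $1/h_x\lesssim g\le1/h$ and $\|\mathcal G^x\|\lesssim1/w\le1/\mu$. Lemma 3(b) gives $h_x\lesssim h$, because $h_x=\mathcal G^\vee_{xx}$ at $u_x=\infty$.

The Efron-Stein inequality and the Woodbury formula give
$$\mathrm{Var}(1/h_x)\le\sum_{y\ne x}\mathbb E\frac{(\mathcal G^{xy}_{xy})^4}{(u_y^{-1}+\mathcal G^{xy}_{yy})^2}\lesssim ph^2\sum_{y\ne x}\mathbb E(\mathcal G^{xy}_{xy})^4 .$$
The second step averages over $u_y$. It uses $\mathbb Eq^2\le p$ and the fact that almost always $1/h\lesssim1/h_y\le\mathcal G^{xy}_{yy}\lesssim1/h$.

Restoring $u_x$ and $u_y$ divides $\mathcal G^{xy}_{xy}$ by a $2\times2$ determinant, which is at most $(1+u_x\mathcal G^{xy}_{xx})(1+u_y\mathcal G^{xy}_{yy})$. This is $\lesssim1$ when $u_x,u_y\le h$, an event that is independent of $\mathcal G^{xy}$ and has probability at least $1/2$. So $\mathbb E(\mathcal G^{xy}_{xy})^4\lesssim\mathbb E\mathcal G_{xy}^4$.

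By the Schur product theorem, $0\preceq H\preceq H'$ implies $\sum_{x,y}H_{xy}^4\le\sum_{x,y}H_{xy}'^4$. Lemma 3(a) and translation invariance then give $\sum_y\mathbb E\mathcal G_{xy}^4\lesssim\sum_yG_{xy}^4$. Altogether,
$$\mathrm{Var}(h/h_x)\lesssim\delta .$$

It remains to locate the mean. Take $\bar h=1/\mathbb E(1/h_x)$ as a trial value, and mark the quantities belonging to it by bars. Then $\bar h\asymp h$ and $\Delta(\bar h)\lesssim\sqrt\delta$. It follows that $\bar p\asymp p$, $\bar w\asymp w$, $\langle\bar G\rangle\asymp g$ and $\bar Y\le1$. Averaging Lemma 1 over $\rho$ gives
$$|\mathbb E\langle\mathcal G\rangle-\langle\bar G\rangle|\le\Delta(\bar h)\,\bar w\sqrt{2\langle\bar G^2\rangle\,\mathbb E\langle\mathcal G^2\rangle}\lesssim\sqrt\delta\,\langle\bar G\rangle,$$
since both averages under the root are $\lesssim g/w$. On the other hand, by (3),
$$\mathbb E\langle\mathcal G\rangle=\mathbb E(u+h_x)^{-1}=\frac{1+O(\Delta(\bar h))}{\bar w+\bar h}.$$
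Multiplying by $\bar w$ shows that $|\langle\bar\ell\rangle/\bar p-1|\lesssim\sqrt\delta$, and so $|\Phi(\bar h)|\lesssim\sqrt\delta$.

By (6) and Lemma 2(a), $\Phi$ is increasing and has slope at least $cd^{-K-1}$ within unit distance of $\ln h$. Therefore $|\bar h/h-1|\lesssim\sqrt\delta$, and $\Delta(h)\lesssim\sqrt\delta$. By Lemma 2(c), $\Delta(h)\le\eta$.

For $p>1/2$, apply this argument to the dual model and use (8). The bound $\|\mathcal G^x\|\lesssim1/h\le1/\mu$ is Lemma 3(b) for the dual. ∎

**Differentiation.** Lemma 2(a) is unchanged by duality, so it also holds for $p>1/2$.

**Lemma 5.** *Let $\Gamma_\rho=G_\rho^2(1+Y)/(1-\gamma)$. Then $|\mathbb E(\mathcal G^2)_\rho/\Gamma_\rho-1|\lesssim\sqrt\eta$ for every $\rho$.*

*Proof.* Replace $A$ by $A+v$ with $v\ge0$. This preserves (1); mark the new quantities by a subscript $v$. With $\tilde w=w_v+v$, equation (5) says
$$\langle(A+\tilde w)^{-1}\rangle=\mathbb E(u+h_v)^{-1}=(\tilde w-v+h_v)^{-1}.$$
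Differentiating and solving gives
$$\frac{d\tilde w}{dv}=\frac{1+Y_v}{1-\gamma_v},\qquad\frac{dh_v}{dv}=\frac{1+X_v}{1-\gamma_v}. \tag{13}$$

Here $X_v$ and $Y_v$ are the squared coefficients of variation of $1/(a_{|\rho|}+\tilde w)$ and $1/(u+h_v)$. Suppose $\tilde w/w$ and $h_v/h$ are within $\varsigma\le d^{-K-2}$ of 1. Then these variables, and the differences between their values, change by factors $1+O(\varsigma)$. Hence so do $X_v$ and $Y_v$. By Lemma 2(a), $1-\gamma_v$ changes by a factor $1+O(\varsigma d^{K+1})$.

Since $1+Y\le w/\mu$ and $1+X\le h/\mu$, the logarithmic derivatives of $\tilde w$ and $h_v$ are then $\lesssim1/\mu$. By continuity we may take $\varsigma\lesssim\sqrt\eta$ all the way up to $v=\sqrt\eta\,\mu$. Fix this value of $v$. The quantities $P_v$, $\mu_v$ and $(G_v)_\rho$ differ from their unperturbed values by factors $1+o(1)$, and (13) gives
$$\big|v^{-1}(G-G_v)_\rho-\Gamma_\rho\big|\lesssim\sqrt\eta\,\Gamma_\rho .$$

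Write $\Xi=\mathbb E(\mathcal G^2)_\rho$. We have $v^{-1}(\mathcal G-\mathcal G_v)=\mathcal G^2(I+v\mathcal G)^{-1}$, and almost always $v\|\mathcal G\|\lesssim\sqrt\eta$. So $v^{-1}\mathbb E(\mathcal G-\mathcal G_v)_\rho$ equals $\Xi$ up to an error $\lesssim\sqrt\eta\,(\Xi+\Gamma_\rho)$.

Apply Lemmas 1 and 4 to both models, using $\mathcal G_v^2\preceq\mathcal G^2$. They show that the random and deterministic difference quotients differ by $O(\eta\mu v^{-1}\sqrt{\Gamma_\rho\Xi})=O(\sqrt{\eta\Gamma_\rho\Xi})$. Thus $|\Xi-\Gamma_\rho|\lesssim\sqrt\eta\,(\Xi+\Gamma_\rho)$, which is the claim. ∎

We can now state the final result for the learning curve.

**Theorem 1.** *Let the student satisfy (1), with any $\sigma^2\ge0$, and let the teacher be arbitrary. Solve (5) with $q=m/(m+\sigma^2h)$, where $m$ is Poisson with mean $n/N$ and $q=0$ for $m=0$. Define*
$$\epsilon_0=\frac1{1-XY}\Big[(1+Y)\sum_\rho\Lambda^*_\rho(1-\ell_\rho)^2+\sigma_*^2(1+X)\,\mathbb E\frac{q^2}m\Big]. \tag{14}$$
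*If $d\ge d_0(K)$ and (7) holds, then*
$$|\bar\epsilon(n)-\epsilon_0|\le e^{-\sqrt d}\,(\epsilon_0+\sigma_*^2).$$

*Proof.* Since $a_{|\rho|}G_\rho=1-\ell_\rho$, Lemma 5 gives the teacher-dependent term of (4) with relative error $\lesssim\sqrt\eta$.

For the noise term, compare $V$ with $\mathbb E\langle\mathcal G^2\rangle=\mathbb E[\|b_x\|^2/(u_x+h_x)^2]$. In either expression, replacing $h_x$ by $h$ makes a relative error of at most $|r^{-2}-1|$ in the integrand. The mean of this error is at most $2\Delta(h)$. Almost always, $\|b_x\|^2\le h_x\|\mathcal G^x\|\lesssim1/p$. As $b_x$ and $r$ are independent of $m_x$, the two ratios
$$\frac V{\mathbb E(q^2/m)}\qquad\text{and}\qquad\frac{\mathbb E\langle\mathcal G^2\rangle}{g^2(1+Y)}$$
both equal $\mathbb E\|b_x\|^2$ up to an error $\lesssim\eta/p$. By Lemma 5, the second ratio is $(1+X)/(1-\gamma)$ with relative error $\lesssim\sqrt\eta$. Finally $\mathbb E(q^2/m)\le p$, so the remaining additive error in $V$ is $\lesssim\eta$. ∎

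If one keeps only the leading order in $n/N$, then only $m=0,1$ contribute, $Nw=n/(\sigma^2+g)$, and (14) reduces to (2). For large $n/N$ the two formulas behave very differently, as we now see.

## 3 Examples

Both standard covariance functions satisfy (1) whenever their lengthscale $l$ is at most polynomial in $d$. The radial basis function (RBF) covariance $\exp[-|x-x'|^2/(2l^2)]$ factorizes over coordinates, which gives
$$\Lambda_s=\tau^s(1+\tau)^{-d},\qquad\tau=\tanh(l^{-2}).$$
The Ornstein-Uhlenbeck covariance $\exp(-|x-x'|/l)$ is a mixture of RBF covariances. Its ratios $\Lambda_{s+1}/\Lambda_s$ are therefore at most 1 and increase with $s$. Increasing the Hamming distance by one multiplies it by at most $e^{-1/(l\sqrt d)}$, so $\Lambda_1/\Lambda_0\ge\tanh[1/(2l\sqrt d)]$.

Consider first a student who assumes no noise. With $\omega=\mathbb E(1/m\mid m\ge1)$, equations (5) and (14) become
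$$\langle\ell\rangle=p=1-e^{-n/N},\qquad\epsilon_0=\frac{p\sum_\rho\Lambda^*_\rho(1-\ell_\rho)^2+\sigma_*^2\,\omega\,(1-p)\langle\ell^2\rangle}{\langle\ell(1-\ell)\rangle}.$$
For every student obeying (1), Theorem 1 then covers the two ranges
$$2e^{d^{0.9}}\le n\le Ne^{-d^{0.8}}\qquad\text{and}\qquad d^{0.8}N\le n\le(d\ln2-d^{0.9})N.$$
The second range extends almost to the coupon collector's time $N\ln N$, at which all inputs have been seen.

The denominator of $\epsilon_0$ is small when every $\ell_\rho$ is close to 0 or 1. For well separated eigenvalues this happens when the mean number of unseen inputs, $Ne^{-n/N}$, equals $N_{>L}=\sum_{s>L}N_s$. With $N_{\le L}=N-N_{>L}$ and $\tau_L=\Lambda_{L+1}/\Lambda_L$, define
$$n_L=N\ln\frac N{N_{>L}},\qquad W_L=\frac{N_{\le L}\,N_{>L}}{2N\sqrt{N_LN_{L+1}\tau_L}}.$$
The next result concerns the ordinary learning curve, without Poisson averaging. Its constants may also depend on $\sigma_*^2$.

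**Theorem 2.** *Let the student satisfy (1) and $\Lambda_{s+1}/\Lambda_s\le d^{-1/2}$ for all $s$. Let $\sigma_*^2>0$ be fixed, $\sum_\rho\Lambda^*_\rho\le1$, and $\Lambda^*_\rho\le1/(dN)$ for $|\rho|\ge d/2$. Call a stage $L$ admissible if it is at distance at least $d^{0.9}$ from each of $0$, $d/2$ and $d$, and if $\Lambda_{L+1}\ge\sigma^2$.*

*For large $d$, each admissible $L$ gives its own local maximum of $\epsilon(n)$ in $(n_{L-1},n_{L+1})$. Its height is at least $(1-o(1))\sigma_*^2\,\omega W_L$, with $\omega$ evaluated at $n_L$. On both sides of it, within this interval, the curve drops by a factor of at least $cd^{1/5}$.*

*In particular, for $\sigma^2\le\Lambda_d$ there are at least $d-O(d^{0.9})$ maxima, and at least $d/2-O(d^{0.9})$ of them lie at $n>2^d$.*

*Proof.* Parametrize stage $L$ by $w\in[a_L,a_{L+1}]$. Each $w$ determines $p=\langle\ell\rangle$ and $h=w(1-p)/p$, and then a unique $n$ through $\mathbb Eq=p$.

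*Reduction to two degrees.* The ratio $N_{L+1}/N_L$ and its inverse are at most $2d^{0.1}$. By log-concavity of $N_s$ and the gaps between the eigenvalues,
$$\sum_{s<L}N_s(1-\ell_s)=o\big(N_L(1-\ell_L)\big),\qquad\sum_{s>L+1}N_s\ell_s=o\big(N_{L+1}\ell_{L+1}\big).$$
Hence
$$Np=N_{\le L}-(1+o(1))N_L(1-\ell_L)+(1+o(1))N_{L+1}\ell_{L+1}. \tag{15}$$
As $w$ crosses the stage, $Np$ increases from $N_{\le L}-(\frac12+o(1))N_L$ to $N_{\le L}+(\frac12+o(1))N_{L+1}$. Hoeffding's inequality and $N_s\ge(d/s)^s$ now show that (7) holds throughout.

*The student's noise is negligible.* We have $\sigma^2w\le1/N$. For $m\ge1$ this gives $1-q\le\sigma^2hq\le q(1-p)/(Np)$. It follows that $n=-N\ln(1-p)+O(1)$ and $1-\vartheta_U\le1/(Np)$. By Lemma 2(a), $1-\gamma\sim1-\vartheta_A$. Theorem 1 therefore gives
$$\bar\epsilon=W\Big[(1+o(1))B+\sigma_*^2\,\omega\Big(1-\frac{1-p}W+o(1)\Big)\Big], \tag{16}$$
where
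$$W=\frac{p(1-p)}{\langle\ell(1-\ell)\rangle}\ge1,\qquad B=\frac{\sum_\rho\Lambda^*_\rho(1-\ell_\rho)^2}{1-p}.$$
For $L<d/2$ we have $\omega\sim1$. For $L>d/2$ we have $\omega\sim1/\nu$, with $d^{0.8}\le\nu\le d$, and $\nu$ changes by $O(\ln d)$ across the stage. In both cases $\omega$ is asymptotically constant over the stage.

*The teacher's contribution is $B=O(\omega)$.* For $L<d/2$ this is immediate. For $L>d/2$, the degrees $s\ge d/2$ contribute at most $\langle1-\ell\rangle/[d(1-p)]=1/d$ to $B$. The lower degrees have $(1-\ell_s)^2\le d^{-(L-d/2)}$, while
$$\frac1{1-p}\le\frac{2N}{N_{L+1}}\le2(d+1)(2d^{0.1})^{L+2-d/2}.$$
Their contribution is therefore $o(1/d)$.

*Peak and valleys.* Choose $w$ so that $Np=N_{\le L}$, which means $n=n_L+O(1)$. By (15), $N_L(1-\ell_L)\sim N_{L+1}\ell_{L+1}$. Combined with the identity $(1-\ell_L)\ell_{L+1}=\tau_L\ell_L(1-\ell_{L+1})$, this shows that $1-\ell_L$ and $\ell_{L+1}$ tend to zero. Both sides are then asymptotic to $\sqrt{N_LN_{L+1}\tau_L}$, and so $W\sim W_L$.

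At the two ends of the stage, $\ell_L$ or $\ell_{L+1}$ equals $1/2$. There,
$$W\le\frac{4N_{\le L}N_{>L}}N\Big(\frac1{N_L}+\frac1{N_{L+1}}\Big)=O(d^{-1/5})\,W_L .$$
In particular $W_L\to\infty$. By (16), $\bar\epsilon\ge(1-o(1))\sigma_*^2\omega W_L$ at the middle point, and $\bar\epsilon=O(d^{-1/5})\,\omega W_L$ at the ends.

*Removing the Poisson average.* A Poisson variable of mean $n\ge d^2$ lies within $d\sqrt n$ of $n$, except with probability $2e^{-d^2/4}$. For every sample size, $\epsilon\le e^{O(d\ln d)}$, because $\|\mathcal GA\|\le d^{Kd}$ and $\mathcal GU=I-\mathcal GA$. So the window of half-width $d\sqrt n$ around the middle point contains an integer at which $\epsilon\ge(1-o(1))\bar\epsilon$. The window around each end contains one at which $\epsilon\le(1+o(1))\bar\epsilon$.

By (15), the three points are separated from one another, and from $n_{L\pm1}$, by at least $n/d^{O(1)}$. This is far larger than $d\sqrt n$, so the windows are disjoint. Choose the minimizer of $\epsilon$ in each end window; consecutive stages share this point. Between the two minimizers of a stage, $\epsilon$ has an interior maximum with the stated properties. For $L>d/2$ it lies beyond $n_{L-1}\ge d^{0.8}N$. ∎

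Theorem 2 applies to an RBF student with $d^{1/4}\le l\le d^{O(1)}$ and an RBF teacher with $l_*\ge d^{1/4}$. This includes the choice $l=2\sqrt d$, $l_*=\sqrt d$ studied in [1]. Solving $\Lambda_{L+1}\ge\sigma^2$ for $L$ shows that the number of maxima is at least
$$\min\Big\{d,\ \frac{\ln(1/\sigma^2)}{\ln(1/\tau)}\Big\}-O(d^{0.9}).$$
This turns the 'arbitrarily many' of [1] into an explicit count.

For such a teacher, $\Lambda^*_\rho\le d^{-|\rho|/2}$. Splitting the sum in $B$ at degree $L/2$ when $L<d/2$, and at degree $d/2$ otherwise, gives $B=o(\omega)$. Now take $\sigma^2=0$ and $L/d\to z\notin\{0,\frac12,1\}$. Summing the geometric tails of the binomial coefficients in $W_L$, we find from (16)
$$\bar\epsilon(n_L)\sim\sigma_*^2\,\omega\,\frac{l\sqrt{z(1-z)}}{2\,|1-2z|}.$$
Here $\omega\sim1$ for $z<\frac12$, and $1/\omega\sim n_L/N\sim d\,[\ln2+z\ln z+(1-z)\ln(1-z)]$ for $z>\frac12$.

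The two families of maxima are thus mirror images under $z\mapsto1-z$, apart from the factor $\omega$, which comes from averaging repeated outputs. By contrast, for $n>N$ and $\sigma^2\to0$, formula (2) gives $\sigma_*^2N/(n-N)$. This has no maxima, and at the points $n_L$ with $z>\frac12$ it is too small by a diverging factor of order $l$.

In summary, the learning curves of mismatched GPs on the hypercube can be calculated rigorously at almost all learning stages, provided repeated inputs are taken into account. Over-fitting maxima persist through these stages, and continue long after all but an exponentially small fraction of the inputs have been seen.

Several questions remain. The proofs exclude the stages within $O(d^{0.9})$ of $0$, $d/2$ and $d$, so Theorem 2 bounds the number of maxima only from below. Theorem 1 is proved for Poisson sample size only. The exponents have not been optimized, and the bounds say nothing for values of $d$ as small as those simulated in [1]. The most interesting gap is the central window, where $n$ is comparable to $2^d$ and a finite fraction of the eigenfunctions has been learned. Neither the seen nor the unseen inputs are sparse there, and it is open whether (14) remains exact.
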